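\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}

\title{Warped geometries: ordering of the lightest scalar and spin-2 masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the lightest scalar mass $m_0$ with the lightest nonzero spin-2 mass $m_2$ on Poincar\'e-invariant domain walls of Einstein gravity coupled to scalar fields. We prove that $m_0<m_2$ in every such background with a conformal boundary, for any potential, any number of scalars and any boundary dimension $d\ge3$. This establishes the ordering of holographic glueballs that G\"ursoy, Kiritsis and Nitti expected in 2007. The inequality is optimal, and it also holds for the radion of Randall--Sundrum models whose curvature at the ultraviolet brane is at least $0.65\,m_2$. For general five-dimensional two-brane models, we show that the ordering can be reversed, and that the supremum of $m_0^2/m_2^2$ lies between $26/21$ and $5/4$. These models therefore cannot approach the value $4/3$ allowed by the spin-2 sum rules.
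\end{abstract}

\section{Introduction}

Holographic models of confinement~\cite{gkn} and models with a stabilized warped extra dimension~\cite{rs,gw} rest on the same classical system, namely Einstein gravity in $d+1$ dimensions coupled to scalar fields, on a background
\begin{equation}
 ds^2=b(z)^{-2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad z_-<z<z_+ .
 \label{metric}
\end{equation}
The masses of the $d$-dimensional particles are eigenvalues of ordinary differential operators. For a single scalar field and an increasing function $b$, the spin-2 and spin-0 equations read
\begin{equation}
 (b^{-n}h')'+m^2b^{-n}h=0,\qquad
 (b^{-n}\varepsilon\zeta')'+m^2b^{-n}\varepsilon\zeta=0,
 \label{pair}
\end{equation}
respectively, where $n=d-1$ and $\varepsilon=bb''/b'^2$. We denote by $m_2$ the lightest nonzero spin-2 mass, and by $m_0$ the lightest scalar mass.

The ordering $m_0<m_2$, familiar from lattice Yang--Mills theory~\cite{mp}, has been found numerically in many backgrounds~\cite{gkn,bmt,cr,bhm}. G\"ursoy, Kiritsis and Nitti expected it to be generic, but stated that they could not prove it (see section~6.5.2 of~\cite{gkn}). The difficulty is that $\varepsilon$ can locally be any positive function, so that the Schr\"odinger potentials associated with~(\ref{pair}) are not ordered.

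The same ratio has recently been studied as a measure of how rigidly an extra dimension can be stabilized. For $d=4$, Mirbabayi and Villadoro~\cite{mv} proposed the bound
\begin{equation}
 m_0^2\le\tfrac43\,m_2^2 .
 \label{43}
\end{equation}
Bertucci, Bonifacio and Hinterbichler~\cite{bbh} proved it from the scattering sum rules of~\cite{bh}, and extensions appear in~\cite{curved}. The work closest to ours is that of Da Rold, Meg\'{\i}as, Quir\'os and Salas~\cite{dmqs}. They proved $m_0<m_2$ for five-dimensional two-brane models with an exponential superpotential, showed that the ratio tends to~1 near the linear dilaton background, and found the same ordering numerically for power-like superpotentials.

Our purpose is to treat arbitrary potentials and any number of scalar fields. With the definitions of section~2, we obtain two results.

(I) Let $d\ge3$. Suppose that $z_-$ is either a conformal boundary, or a brane at which
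\begin{equation}
 \frac{b'}{b}\ge\frac{e^{1-1/n}}{n}\,m_2 .
 \label{uv}
\end{equation}
Then, whether $z_+$ is a brane or a soft wall,
\begin{equation}
 m_0^2<m_2^2 .
 \label{main}
\end{equation}
For every $d$ and each of these types of ends, the ratio can be arbitrarily close to~1.

For $d=4$, the coefficient in~(\ref{uv}) is $0.649\ldots$. The left-hand side is the curvature scale at the ultraviolet brane, so the condition holds by many orders of magnitude in models that generate a hierarchy.

(II) Let $d=4$, and let both ends be branes, with no further condition. Then $m_0^2<\frac54m_2^2$, and the supremum over all such models satisfies
\begin{equation}
 1.238\ldots=\frac{26}{21}\le\sup\frac{m_0^2}{m_2^2}\le\frac54 .
 \label{main2}
\end{equation}
Thus every scalar can be heavier than the first Kaluza--Klein graviton, but the bound~(\ref{43}) is not sharp in this class.

The plan is the following. Section~2 defines the two spectra. In section~3, we derive an upper and a lower bound on $m_0$ that involve only the function~$b$. These are used in section~4 to prove~(I), and in section~5 to prove~(II). Section~6 contains some concluding remarks, and two polynomial inequalities are checked in the appendix.

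\section{Domain walls and their fluctuations}

We consider the Lagrangian
\begin{equation}
 \frac{R}{2n}-\frac12|\partial\phi|^2-V(\phi),\qquad n=d-1\ge2,
\end{equation}
where $\phi$ takes values in a Riemannian manifold and $V$ is smooth. Vectors along the background curve $\phi(z)$ are written in a parallel orthonormal frame, so that primes are covariant derivatives. Setting
\begin{equation}
 \kappa=b'/b,\qquad \sigma=b''/b=\kappa'+\kappa^2,
\end{equation}
the field equations for~(\ref{metric}) are
\begin{equation}
 |\phi'|^2=\sigma,\qquad \phi''-n\kappa\phi'=b^{-2}\nabla V,\qquad
 2V=b^2[\sigma-(n+1)\kappa^2].
 \label{bg}
\end{equation}
In particular, $b$ is convex. Conversely, any smooth $b>0$ with $\sigma>0$ defines a one-field model through~(\ref{bg}).

An end of the interval is called a {\em brane} if it is finite and the background is smooth up to it, with $b>0$. The left end is called a {\em conformal boundary} if $b\to0$ there, and the right end a {\em soft wall} if $b\to\infty$ there. In the last two cases the end may be at finite or infinite~$z$, and no asymptotic form is prescribed. Each end is assumed to be of one of these types.

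Convexity has two consequences that we shall use. If there is a conformal boundary, then $\kappa>0$ everywhere, and neither $\kappa$ nor $b^{-n}$ is integrable near~$z_-$. Near a soft wall, $\kappa>0$ and
\begin{equation}
 \int_z^{z_+}b^{-n}\le\frac1{b'(z)}\int_z^{z_+}b^{-n}b'
 =\frac{b(z)^{-n}}{(n-1)\kappa(z)} .
 \label{tail}
\end{equation}
Here and below, integrals are taken with respect to $z$, and over the whole interval unless limits are shown.

The spin-2 modes obey
\begin{equation}
 h''-n\kappa h'+m^2h=0 .
 \label{tensor}
\end{equation}
Their spectrum is that of the quadratic form $\int b^{-n}h'^2$ in $L^2(b^{-n}dz)$, defined on all $h$ for which it is finite. This gives the usual Neumann condition at a brane. We assume throughout that there is a lightest massive spin-2 particle, i.e., that the nonzero spectrum begins with an isolated eigenvalue $m_2^2>0$.

For the scalar modes we use the longitudinal gauge~\cite{cgk,ag},
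\begin{equation}
 ds^2=b^{-2}\left\{(1+2f)\,\eta_{\mu\nu}dx^\mu dx^\nu+[1-2(n-1)f]\,dz^2\right\},
 \qquad\delta\phi=\chi .
\end{equation}
The $(\mu z)$ Einstein equation is the constraint
\begin{equation}
 f'-(n-1)\kappa f+\phi'\cdot\chi=0 .
 \label{constraint}
\end{equation}
Let us introduce $\Pi=\chi'+(n-1)f\phi'$, $K=\phi''+\kappa\phi'$, and the symmetric matrix
\begin{equation}
 M\chi=b^{-2}\nabla_\chi\nabla V-{\cal R}(\chi,\phi')\phi'+(n+1)(\phi'\cdot\chi)\phi',
\end{equation}
where ${\cal R}$ is the curvature of the field space. After use of~(\ref{constraint}), the scalar field equations and the $(zz)$ Einstein equation become $\cH u=m^2u$, with $u=(\chi,f)$ and
\begin{equation}
 \cH u=\Bigl(-b^n(b^{-n}\Pi)'+M\chi-(n-1)fK,\ \ \phi'\cdot\Pi-K\cdot\chi\Bigr).
 \label{H}
\end{equation}
On smooth pairs with compact support in the open interval, which we call test pairs, $\cH$ is symmetric for the norm
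\begin{equation}
 \|u\|^2=\int b^{-n}\left[|\chi|^2+(n-1)f^2\right].
\end{equation}
A related symmetric system was given by Aybat and George~\cite{ag}.

Boundary conditions select a self-adjoint extension of~$\cH$. A brane potential gives $\Pi=S\chi$ with $S$ symmetric, and its stiff limit gives $\chi=0$. Our upper bounds hold for {\em every} self-adjoint extension. In the examples we take the Friedrichs extension, which corresponds to stiff branes.

Let $\cC$ be the closed subspace of pairs satisfying~(\ref{constraint}) weakly, and $P$ the orthogonal projector onto it. Integration by parts shows that $\cC$ is the orthogonal complement of the test pairs
\begin{equation}
 u_\theta=\left(\theta\phi',\ \frac{\kappa\theta-\theta'}{n-1}\right),
 \qquad\theta\in C_c^\infty(z_-,z_+).
 \label{gauge}
\end{equation}
For any test pair $u$, the components $(\hat\chi,\hat f)$ of $\cH u$ satisfy
\begin{equation}
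 \hat f'-(n-1)\kappa\hat f+\phi'\cdot\hat\chi=[M\phi'-K'+(n-1)\kappa K]\cdot\chi .
\end{equation}
The bracket vanishes, as one sees by differentiating $K=b^{-2}\nabla V+(n+1)\kappa\phi'$ and using~(\ref{bg}). Hence $\cH u\in\cC$ and, by symmetry, $\cH u_\theta=0$. Every self-adjoint extension therefore vanishes on $\cC^\perp$ and is reduced by~$\cC$.

The physical scalar spectrum is that of $\cH$ restricted to $\cC$, and $m_0^2$ is its infimum. For all test pairs we then have
\begin{equation}
 (u,\cH u)\ge m_0^2\,\|Pu\|^2 .
 \label{minmax}
\end{equation}
The upper bounds in (I) and (II) are trivial if $m_0^2\le0$, so we assume $m_0^2>0$ when proving them.

\section{Variational bounds on the scalar mass}

Let $N$ be a bounded measurable function, vanishing near any end that is not a brane. Let $\zeta$ satisfy $\zeta'=\kappa N$, with $\zeta=0$ near the conformal boundary if there is one. We will show that
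\begin{equation}
 m_0^2\,\cN\le\cE,\qquad
 \cE=\int b^{-n}\sigma N^2,\qquad
 \cN=\int b^{-n}\left[2\zeta N-(n-1)\zeta^2\right].
 \label{upper}
\end{equation}

Take $u=(0,N/(n-1))$. If $N$ is smooth with compact support, then $(u,\cH u)=\cE$ by~(\ref{H}). By~(\ref{minmax}) and approximation in $L^2$, it follows that $\cE\ge m_0^2\|Pu\|^2$ for all the functions $N$ considered. Since $\|Pu\|^2\ge2(u,v)-\|v\|^2$ for any $v\in\cC$, it remains to choose~$v$. We put
\begin{equation}
 s(z)=-b(z)^n\int_z^{z_+}b^{-n}[N-(n-1)\zeta],\qquad
 f=\zeta-\kappa s,\qquad v=(s\phi',f).
\end{equation}
From $s'=n\kappa s+N-(n-1)\zeta$ we get $f'-(n-1)\kappa f=-\sigma s$, which is the constraint~(\ref{constraint}). The same relation gives
\begin{equation}
 b^{-n}\left[2Nf-\sigma s^2-(n-1)f^2\right]
 =b^{-n}\left[2\zeta N-(n-1)\zeta^2\right]-(b^{-n}\kappa s^2)' .
 \label{ident}
\end{equation}

The quantity $b^{-n}\kappa s^2$ tends to zero at $z_+$. This is obvious at a brane. Near a soft wall, $\zeta$ is constant, and~(\ref{tail}) bounds the quantity by $(n-1)\zeta^2\int_z^{z_+}b^{-n}$. If $z_-$ is a conformal boundary, it is nonnegative everywhere. If $z_-$ is a brane, we first add to $\zeta$ the constant that maximizes~$\cN$. This can only strengthen~(\ref{upper}), and it makes $s(z_-)=0$. In all cases, integrating~(\ref{ident}) shows that $\|v\|<\infty$ and $2(u,v)-\|v\|^2\ge\cN$. This proves~(\ref{upper}).

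We note that between a conformal boundary and a soft wall, the identity $\varepsilon=1-(1/\kappa)'$ gives $\cE=\int b^{-n}\varepsilon\zeta'^2$ and $\cN=\int b^{-n}\varepsilon\zeta^2$. In that case $\cE/\cN$ is the Rayleigh quotient of the scalar equation in~(\ref{pair}), which is the one studied in~\cite{gkn}.

For the examples we also need a lower bound, which comes from the classical Riccati, or factorization, argument (cf.~\cite{ih}). Consider one field with $\sigma>0$, and the Friedrichs extension. Suppose that for some $\lambda>0$, a smooth function $p$ satisfies
\begin{equation}
 \Delta[p]\equiv(n-1)\sigma-\lambda-p'-\left[(n-2)\kappa-\frac{\sigma'}{\sigma}\right]p-p^2\ge0 .
 \label{riccati}
\end{equation}
Suppose also that $p\le0$ at $z_-$ and $p\ge0$ at $z_+$, where for an end that is not a brane the sign is required in a neighbourhood. We claim that
\begin{equation}
 m_0^2\ge\lambda .
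 \label{lower}
\end{equation}

Since $\phi'\ne0$, any test pair has the form $u=u_\theta+(0,N/(n-1))$, so that $(u,\cH u)=\int b^{-n}\sigma N^2$. Write $Pu=(\chi,f)$, $f=b^{n-1}g$ and $w=b^{n-2}/\sigma$. The constraint gives $\chi=-b^{n-1}g'/\phi'$, whence $\|Pu\|^2=\int w[g'^2+(n-1)\sigma g^2]$. Now
\begin{equation}
 w\left[g'^2+(n-1)\sigma g^2-\lambda g^2\right]
 =w(g'-pg)^2+w\,\Delta[p]\,g^2+(wpg^2)' .
 \label{factor}
\end{equation}
The sign conditions on $p$ then imply $\lambda\int wg^2\le\|Pu\|^2$. By the Schwarz inequality,
\begin{equation}
 \|Pu\|^4=\left(\int b^{-n}Nf\right)^2\le(u,\cH u)\int wg^2 .
\end{equation}
Hence $(u,\cH u)\ge\lambda\|Pu\|^2$. As test pairs are a core for the Friedrichs form, (\ref{lower}) follows.

\section{Ordering of the lightest states}

We now assume the hypotheses of (I), which imply $\kappa>0$ everywhere. The trial function in~(\ref{upper}) will be a positive solution $h$ of the spin-2 equation~(\ref{tensor}), with a mass $0<m\le m_2$.

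If $z_-$ is a conformal boundary, constants are not normalizable, and we take for $h$ the ground state, with $m=m_2$. If $z_-$ is a brane, we add to the quadratic form the term $\beta\,b^{-n}h^2|_{z_-}$, where $\beta=e^{1-1/n}m_2$, and take the ground state of the modified problem. It obeys $h'=\beta h$ at~$z_-$. To see that it exists, observe that some combination of the constant mode and the first massive mode vanishes at~$z_-$. The modified spectrum therefore starts at or below $m_2^2$, which is below the unchanged essential spectrum. Its lowest eigenvalue $m^2$ is positive because $\beta>0$.

From now on we use units in which $m=1$, and write
\begin{equation}
 W=b^{-n}hh',\qquad I_0=\int b^{-n}h^2,\qquad I_1=\int b^{-n}h'^2,\qquad X=\int\frac W\kappa .
\end{equation}
Test the weak eigenvalue equation with a function equal to 1, or to $h$, near one end. This shows that $b^{-n}h'$ and $W$ tend to zero at $z_+$, and that $W$ tends to zero at a conformal boundary. Since $(b^{-n}h')'=-b^{-n}h<0$, we have $h'>0$ in the open interval. At a conformal boundary, normalizability then forces $h\to0$.

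Let $W_-$ be the limit of $W$ at $z_-$. Terms containing it are absent in the case of a conformal boundary. From $W'=b^{-n}(h'^2-h^2)$ we obtain
\begin{equation}
 I_1-I_0=-W_- .
 \label{virial}
\end{equation}

Our first estimate eliminates $\sigma$. The positive function $G=b^{-n}h'^2/\kappa$ satisfies
\begin{equation}
 G'=b^{-n}\left[(n+1)h'^2-\frac{2hh'}{\kappa}-\frac{\sigma h'^2}{\kappa^2}\right].
\end{equation}
At a brane, $G(z_-)=\beta W_-/\kappa(z_-)$. At a conformal boundary, $\liminf G=0$, because $\kappa G$ is integrable whereas $\kappa$ is not. Integration therefore shows that $X$ and $\cE_h=\int b^{-n}\sigma h'^2/\kappa^2$ are finite, and that
\begin{equation}
 \cE_h+2X\le(n+1)I_1+\frac{\beta W_-}{\kappa(z_-)} .
 \label{first}
\end{equation}

The second estimate, which is the essential one, bounds $X$ from below. In terms of $x=\ln(h/h')$, eq.~(\ref{tensor}) gives
\begin{equation}
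 x'=2\cosh x-n\kappa,\qquad W'=-2W\sinh x .
 \label{xW}
\end{equation}
Since $b^{-n}(h^2+h'^2)=2W\cosh x$, we arrive at the identity
\begin{equation}
 \frac{4W}{n\kappa}-b^{-n}(h^2+h'^2)-(Wx)'
 =W\left[\frac{(n\kappa-2)^2}{n\kappa}+4+2x\sinh x-4\cosh x\right].
 \label{key}
\end{equation}
The right-hand side is nonnegative, because
\begin{equation}
 4+2x\sinh x-4\cosh x=4\sum_{j\ge2}\frac{(j-1)\,x^{2j}}{(2j)!} .
\end{equation}
It does not vanish identically, since $x\equiv0$ would make $W$ constant.

We next control the term $Wx$ at the ends. As $W$ is positive and tends to zero at $z_+$, there are points arbitrarily near $z_+$ where $W'<0$. By~(\ref{xW}), $x>0$ at these points. In the same way, there are points arbitrarily near a conformal boundary where $x<0$. If $z_-$ is a brane, then $x(z_-)=-\ln\beta$. Integrating~(\ref{key}) between such points and passing to the limit, we get
\begin{equation}
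 4X>n(I_0+I_1)+nW_-\ln\beta .
 \label{second}
\end{equation}

Let $\cN_h=2X-(n-1)I_0$. Combining (\ref{virial}), (\ref{first}) and~(\ref{second}) yields
\begin{equation}
 \cE_h-\cN_h<W_-\left[\frac{\beta}{\kappa(z_-)}-1-n\ln\beta\right]\le0 .
 \label{neg}
\end{equation}
In the last step we used $\beta/\kappa(z_-)\le n$, which is~(\ref{uv}), and $\beta\ge e^{1-1/n}$, which follows from $m_2\ge m=1$.

It remains to cut off the trial function. Take $N=h'/\kappa$ on an interval $[z_1,z_2]$, and $N=0$ elsewhere. For a brane, choose $z_1=z_-$ and $\zeta=h$ on $[z_1,z_2]$. For a conformal boundary, choose $\zeta=h-h(z_1)$ there. Extend $\zeta$ by constants. Then $0\le\zeta\le h$ and $\cE\le\cE_h$, while $\cN\to\cN_h$ by dominated convergence as $[z_1,z_2]$ exhausts the interval. Equation~(\ref{upper}) gives $m_0^2\cN_h\le\cE_h$, and~(\ref{neg}) gives $0\le\cE_h<\cN_h$. We conclude that $m_0^2<m^2\le m_2^2$, which is~(\ref{main}).

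Let us now show that this inequality is optimal. The right-hand side of~(\ref{key}) vanishes only where $n\kappa=2$ and $x=0$. As in~\cite{dmqs}, we therefore look for backgrounds with a long linear dilaton region, in which $\kappa$ is nearly constant.

Abandoning the units $m=1$, fix $0<\lambda<n^2/4$. Take $b=\sinh z$, and so $\sigma=1$, for $0<z\le L$. Beyond $L$, let $\sigma$ increase smoothly to $n^2$, slowly enough that
\begin{equation}
 \frac{(n-2)\sigma'}{2\sigma}\le\frac{n^2}{4}-\lambda ,
 \label{slow}
\end{equation}
and keep it constant afterwards. This background is asymptotically anti-de Sitter at $z=0$. It has $\kappa\ge1$, since $(b'-b)'\ge-(b'-b)$.

Put $p=-(n-2)/2$ until $\sigma$ has reached $n^2$. In this region
\begin{equation}
 \Delta[p]\ge n-1-\lambda+\frac{(n-2)^2}{4}-\frac{(n-2)\sigma'}{2\sigma}\ge0
\end{equation}
by~(\ref{slow}). Then raise $p$ to zero with $0\le p'\le1$, and keep it at zero. In this second region $(n-2)\kappa p+p^2\le0$, so that $\Delta[p]\ge(n-1)n^2-\lambda-1>0$.

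We may end the space on the right by a brane placed where $p=0$, or by the soft wall at infinity. On the left, we may keep the conformal boundary or place a brane at $z=1/2$. In each case $m_0^2\ge\lambda$, by~(\ref{lower}).

On the other hand, the function $b^{-n/2}h$ obeys a Schr\"odinger equation with potential $n^2\kappa^2/4-n\kappa'/2$, which equals $n^2/4+O(e^{-L})$ on $[L/2,L]$. Two trial functions with disjoint supports in this interval give $m_2^2\le n^2/4+O(L^{-2})$. For large $L$, this is below the essential spectrum, which is empty or starts at $n^4/4$. The brane at $z=1/2$ satisfies~(\ref{uv}), since $\coth\frac12>2>e/2$. Letting $L\to\infty$ and $\lambda\to n^2/4$, we obtain $m_0/m_2\to1$. This completes the proof of~(I).

\section{Heavy radions between two branes}

We now take $d=4$, i.e., $n=3$, with two branes, and allow $\kappa$ to have either sign. The choice $N=h'/\kappa$ may then be singular, and another trial function is needed.

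Let $h$ be the lightest massive spin-2 mode, in units where $m_2=1$. Since $h$ and $h'$ never vanish together, we may describe its phase, in the manner of Pr\"ufer~\cite{prufer}, by the smooth functions
\begin{equation}
 y=\frac{2h'^2}{2h'^2+h^2},\qquad t=\frac{2hh'}{2h'^2+h^2}.
\end{equation}
Both vanish at the branes, and $0\le y\le1$. From~(\ref{tensor}),
\begin{equation}
 t^2=2y(1-y),\qquad y'=-t\,\Gamma,\qquad t'=(2y-1)\Gamma,\qquad
 \Gamma\equiv2-y-3\kappa t .
 \label{yt}
\end{equation}
Let us choose
\begin{equation}
 F=\frac{14}{5}\,y,\qquad\zeta=\exp\int_{z_-}^z\kappa F,\qquad N=F\zeta,
\end{equation}
and put $\Omega=b^{-3}\zeta^2$. Then $\Omega'=\kappa(2F-3)\Omega$, and
\begin{equation}
 \cE-\tfrac54\cN=\int\Omega\left[\sigma F^2-\tfrac52(F-1)\right].
 \label{EN}
\end{equation}

To determine the sign of this integral, we subtract a total derivative. Define the polynomials
\begin{equation}
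 \psi=\frac{25+65y-3y^2+3y^3}{20},\qquad
 \varrho=(2y-1)\psi-2y(1-y)\frac{d\psi}{dy},
 \label{psi}
\end{equation}
so that $(t\psi)'=\Gamma\varrho$. Using $\sigma=\kappa'+\kappa^2$ and~(\ref{yt}), we find
\begin{equation}
 \Omega\left[\sigma F^2-\tfrac52(F-1)\right]-\left[\Omega(\kappa F^2-t\psi)\right]'
 =\Omega\,(A\kappa^2+B\kappa+C),
 \label{master}
\end{equation}
where
\begin{align}
 A&=2F^2(2-F)-\tfrac{84}{5}Ft^2,\nonumber\\
 B&=t\left[\tfrac{28}{5}F(2-y)+(2F-3)\psi-3\varrho\right],\label{ABC}\\
 C&=(2-y)\varrho-\tfrac52(F-1).\nonumber
\end{align}
It is shown in the appendix that $A\kappa^2+B\kappa+C\le0$ for all real $\kappa$, with strict inequality if $0<y<1$. The latter condition holds on a nonempty open set, since $h^2$ is not constant. The total derivative in~(\ref{master}) integrates to zero, because $F=t=0$ at the branes. Hence $0\le\cE<\frac54\cN$, and~(\ref{upper}) gives
\begin{equation}
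 m_0^2<\tfrac54\,m_2^2 .
\end{equation}

We now exhibit models that come within one per cent of this value. Take
\begin{equation}
 b=\cosh^{3/2}z,\qquad -L\le z\le L,
\end{equation}
with stiff branes. Both have negative tension, like the infrared brane of~\cite{rs}. With $\tau=\tanh^2z$, we have $\kappa=\frac32\tanh z$ and $\sigma=\frac34(2+\tau)$.

On the whole line, the spin-2 equation is of P\"oschl--Teller type, and it has the normalizable solution $h=\sinh z$ with $m^2=7/2$. This function is odd, and therefore orthogonal to the constant mode on $[-L,L]$. Using it as a trial function, we obtain
\begin{equation}
 \limsup_{L\to\infty}m_2^2\le\frac72 .
 \label{72}
\end{equation}

For the scalars, we insert into~(\ref{riccati})
\begin{equation}
 \lambda=\frac{13}{3},\qquad p=-\frac{20+5\tau-\tau^2}{15}\tanh z .
\end{equation}
Since $\kappa-\sigma'/\sigma=(2+7\tau)\tanh z/(4+2\tau)$, the result is
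\begin{equation}
 \Delta[p]=\frac{\tau\,Q(\tau)}{450(2+\tau)},\qquad
 Q=50-25\tau-145\tau^2+115\tau^3+16\tau^4-2\tau^5 .
 \label{Q}
\end{equation}
The polynomial $Q$ is positive on $[0,1]$ (see the appendix).

To satisfy the sign conditions at the branes, we replace $p$ by $\eta(z/L)p$. Here $\eta$ is smooth, takes values in $[0,1]$, equals 1 on $[-\frac12,\frac12]$, and vanishes at~$\pm1$. As $\eta^2\le\eta$ and $p$ is bounded,
\begin{equation}
 \Delta[\eta p]\ge\eta\,\Delta[p]+(1-\eta)\Delta[0]-O(1/L)
 \qquad\text{for } L/2\le|z|\le L .
\end{equation}
When $|z|\to\infty$, we have $\Delta[p]\to1/150$ and $\Delta[0]\to1/6$. Hence $\Delta[\eta p]\ge0$ on the whole interval if $L$ is large, and $m_0^2\ge13/3$ by~(\ref{lower}). Together with~(\ref{72}), this gives
\begin{equation}
 \liminf_{L\to\infty}\frac{m_0^2}{m_2^2}\ge\frac{26}{21},
\end{equation}
and (II) is established.

\section{Concluding remarks}

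We have shown that in holographic models based on two-derivative gravity with scalar fields, the lightest spin-2 glueball always lies above the bottom of the scalar spectrum. The proof uses the spin-2 wave function as a scalar trial function. The potential and the field-space geometry drop out of the resulting bound~(\ref{upper}), and the identity~(\ref{key}) fixes its sign. Without a conformal boundary the ordering may fail, but in five-dimensional two-brane models the supremum of $m_0/m_2$ lies between $1.112$ and~$1.119$.

The bound~(\ref{43}) of~\cite{mv,bbh} applies to a wider class of theories than ours, and it also guarantees that the light scalar couples to the graviton. Our inequalities concern masses only.

Two questions are not settled here. The first is the exact value of the supremum in~(\ref{main2}). The second is whether, for $d=4$, condition~(\ref{uv}) can be weakened to $\kappa(z_-)\ge0$. No condition like~(\ref{uv}) is needed in the exponential models of~\cite{dmqs}.

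For $d\ge6$, such a weakening is impossible. Indeed, take $b=\cosh z$ on $z\ge0$, with a brane at the origin. The mode $h=(n-2)\sinh^2z-1$ is normalizable, lies below the continuum and has one node, so that $m_2^2=2(n-2)$. With $\lambda=2(n-2)$, the function $p=-(n-3)\tanh z$ satisfies $\Delta[p]=0$ and $p(0)=0$. Since $\sigma=1$ and $p$ is bounded, the term $wpg^2$ in~(\ref{factor}) is integrable, and so tends to zero along a sequence going to infinity. The proof of~(\ref{lower}) thus applies and gives $m_0\ge m_2$. An answer for $d=4$ will therefore have to make use of the dimension.

\section*{Appendix. Positivity of two polynomials}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We verify here the two sign statements used in section~5. Equation~(\ref{psi}) gives
\begin{equation}
 20\varrho=-25-145y+275y^2-39y^3+24y^4 .
\end{equation}
Substituting into~(\ref{ABC}), we get
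\begin{equation}
 A=-\frac{1568}{125}\,y^2(5-4y),\qquad
 B=\frac{t\,y\,\ell(y)}{25},\qquad
 C=-\frac{y(1-y)\,c(y)}{20},
\end{equation}
where
\begin{equation}
 \ell=1259-957y+114y^2-69y^3,\qquad c=405-290y+63y^2-24y^3 .
\end{equation}
Since $t^2=2y(1-y)$, we have $4AC-B^2=\frac{2}{625}\,y^3(1-y)D$, with
\begin{align}
 D&=784(5-4y)c-\ell^2\nonumber\\
  &=2519+2846y-46501y^2+100290y^3-69798y^4+15732y^5-4761y^6 .
\end{align}
In terms of $\xi=y/(1-y)$, this becomes
\begin{equation}
 \frac{D}{(1-y)^6}=2519+17960\xi+\xi^2\left(5514-6874\xi+18311\xi^2\right)+20346\xi^5+327\xi^6 .
\end{equation}
The quadratic in parentheses is positive, as $6874^2<4\cdot5514\cdot18311$. For $0<y<1$ we thus have $A<0$ and $B^2<4AC$, so that $A\kappa^2+B\kappa+C<0$. At $y=0$ and $y=1$, we have $B=C=0$ and $A\le0$.

Finally, with $\delta=1-\tau$, the polynomial in~(\ref{Q}) can be written as
\begin{equation}
 Q=(3-14\delta+6\delta^2)^2+\delta^2\left(44+9\delta-30\delta^2+2\delta^3\right),
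\end{equation}
which is positive for $0\le\delta\le1$.

\begin{thebibliography}{99}

\bibitem{gkn} U. G\"ursoy, E. Kiritsis and F. Nitti, Exploring improved holographic theories for QCD: Part II, {\em JHEP} 02 (2008) 019, arXiv:0707.1349.

\bibitem{rs} L. Randall and R. Sundrum, {\em Phys. Rev. Lett.} {\bf 83} (1999) 3370.

\bibitem{gw} W. D. Goldberger and M. B. Wise, {\em Phys. Rev. Lett.} {\bf 83} (1999) 4922.

\bibitem{mp} C. J. Morningstar and M. J. Peardon, {\em Phys. Rev.} D {\bf 60} (1999) 034509.

\bibitem{bmt} R. C. Brower, S. D. Mathur and C.-I Tan, {\em Nucl. Phys.} B {\bf 587} (2000) 249.

\bibitem{cr} C. Cs\'aki and M. Reece, Toward a systematic holographic QCD: a braneless approach, arXiv:hep-ph/0608266.

\bibitem{bhm} M. Berg, M. Haack and W. M\"uck, Glueballs vs.\ gluinoballs: fluctuation spectra in non-AdS/non-CFT, arXiv:hep-th/0612224.

\bibitem{mv} M. Mirbabayi and G. Villadoro, How heavy can moduli be?, arXiv:2603.09817.

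\bibitem{bbh} F. Bertucci, J. Bonifacio and K. Hinterbichler, Moduli bounds from spin-2 sum rules, arXiv:2608.05273.

\bibitem{bh} J. Bonifacio and K. Hinterbichler, Unitarization from geometry, {\em JHEP} 12 (2019) 165, arXiv:1910.04767.

\bibitem{curved} Massive graviton sum rules in curved spacetimes, arXiv:2612.38006.

\bibitem{dmqs} L. Da Rold, E. Meg\'{\i}as, M. Quir\'os and L. Salas, Upper bounds on the radion mass in a warped extra dimension, arXiv:2611.25473.

\bibitem{cgk} C. Cs\'aki, M. L. Graesser and G. D. Kribs, {\em Phys. Rev.} D {\bf 63} (2001) 065002.

\bibitem{ag} S. M. Aybat and D. P. George, Stability of scalar fields in warped extra dimensions, arXiv:1006.2827.

\bibitem{ih} L. Infeld and T. E. Hull, {\em Rev. Mod. Phys.} {\bf 23} (1951) 21.

\bibitem{prufer} H. Pr\"ufer, {\em Math. Ann.} {\bf 95} (1926) 499.

\end{thebibliography}

\end{document}
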